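\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,enumitem,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\vf{\mathrm{VF}}
\newcommand\fodd{\mathcal{F}_{\mathrm{odd}}}
\newcommand\len{\operatorname{len}}

\title{Linear Erd\H{o}s-P\'osa inequalities for odd cycles\\ in graphs without Escher walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be the largest number of vertex-disjoint odd cycles in a graph and $\tau$ the smallest number of vertices that meet all odd cycles.
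Reed proved in 1999 that $\tau$ is bounded by a function of $\nu$ among all graphs without an Escher wall of a given height.
We show that this function can be taken to be linear.
Hence the ratio $\tau/\nu$ is bounded in every subgraph-closed class in which odd cycles have the Erd\H{o}s-P\'osa property.
Such a bound was known for planar graphs and for each orientable surface.
For these surfaces we also show that the worst ratio is linear in the genus.
\end{abstract}

\section{Introduction}

A \emph{packing} in a graph $G$ is a set of pairwise vertex-disjoint odd cycles, and a \emph{transversal} is a vertex set that meets every odd cycle.
We write $\nu(G)$ for the largest size of a packing and $\tau(G)$ for the smallest size of a transversal, so $\nu\le\tau$.
Erd\H{o}s and P\'osa~\cite{EP} proved a converse inequality for the family of all cycles, where the optimal bound has order $k\log k$.
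Accordingly, odd cycles have the \emph{Erd\H{o}s-P\'osa property} in a class of graphs if some function $f$ satisfies $\tau\le f(\nu)$ throughout the class.
The supremum of $\tau/\nu$ over the non-bipartite members of the class is its \emph{Erd\H{o}s-P\'osa ratio}.

The property fails in the class of all graphs.
Escher walls, defined in Section~\ref{sec:prelim}, have $\nu=1$, while $\tau$ grows linearly with their height.
Reed showed that there is no other obstruction.

\begin{theorem}[Reed~\cite{Reed}]\label{thm:reed}
There is a function $f$ such that $\tau(G)\le f(k,h)$ for every graph $G$ with $\nu(G)\le k$ that has no Escher wall of height $h$ as a subgraph.
\end{theorem}

The function that comes from Reed's proof is far from linear in $k$, and much of the later work concerns classes where a linear bound holds.
For planar graphs, the ratio was bounded by $10$ by Fiorini, Hardy, Reed and Vetta~\cite{FHRV}, by $6$ by Kr\'al', Sereni and Stacho~\cite{KSS}, and by $4$ by Puhlmann and Schlomberg~\cite{PS}.
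Kawarabayashi and Nakamoto~\cite{KN} gave an exponential bound for each orientable surface and asked for a linear one, which Conforti, Fiorini, Huynh, Joret and Weltge~\cite{CFHJW} provided.
To our knowledge, it has remained open whether Theorem~\ref{thm:reed} itself holds with a linear bound, even for graphs on a fixed non-orientable surface.
We prove that it does.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $h$ there is a constant $c$ such that $\tau(G)\le c\,\nu(G)$ for every graph $G$ without an Escher wall of height $h$.
\end{restatable}

No other assumption on $G$ is made; it may be dense and contain arbitrarily large clique minors.
If $\tau$ is bounded on those members of a subgraph-closed class that have $\nu=1$, then the class contains no large Escher wall. This gives a dichotomy.

\begin{corollary}
In a class of graphs closed under taking subgraphs, either $\tau$ is unbounded already on the graphs with $\nu=1$, or the Erd\H{o}s-P\'osa ratio is finite.
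\end{corollary}

Our constant $c$ depends on the graph minor structure theorem and on Theorem~\ref{thm:reed}, and we do not determine its growth in $h$.
For embedded graphs we get an explicit bound.
We state it for signed graphs, which include ordinary graphs (see Section~\ref{sec:prelim}).

\begin{restatable}{theorem}{surfacethm}\label{thm:surface}
Let $G$ be a signed graph embedded in a closed surface of Euler genus $g$.
Then some set of at most $(30g+10)\,\nu(G)$ vertices meets every two-sided odd cycle of $G$.
\end{restatable}

On an orientable surface all cycles are two-sided, so the ratio is at most $30g+10$.
This is optimal up to a constant factor, because an Escher wall of height $h$ can be drawn on a sphere with $h$ handles.
The bound of Conforti et al.\ for these surfaces is $19^{g+1}\nu$.\footnote{It is described in~\cite{PS} as linear in the genus. As stated in~\cite[Theorem~4]{CFHJW}, it is linear in $\nu$ and exponential in $g$.}
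Schlomberg, Thiele and Vygen~\cite{STV} showed that the fractional packing number is $O(g^2\log g)\cdot\nu$ there, and Theorem~\ref{thm:surface} improves this as well for odd cycles.

For non-orientable surfaces, Conforti et al.\ proved that a graph without $k+1$ disjoint two-sided odd cycles has a hitting set for these cycles whose size is a computable function of $g$ and $k$.
At most $g$ disjoint cycles are one-sided, so Theorem~\ref{thm:surface} gives the bound $(30g+10)(k+g)$.

In a different direction, $\tau\le 2\nu$ holds when the connectivity of $G$ is large compared to $\nu$~\cite{RR,Tho}.

\medskip

Section~\ref{sec:prelim} fixes notation and states the results that we use.
Section~\ref{sec:main} outlines the argument and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:surface} and a lemma on vortices.
These two are proved in Sections~\ref{sec:surface} and~\ref{sec:vortex}.

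\section{Preliminaries}\label{sec:prelim}

A \emph{signed graph} is a graph, possibly with loops and parallel edges, together with a map $\sigma\colon E(G)\to\bZ_2$.
A walk or an edge set is \emph{odd} if its signs sum to $1$.
An ordinary graph is viewed as a signed graph with $\sigma\equiv1$, and $\nu$ and $\tau$ are defined as before.
Every odd closed walk contains an odd cycle, and so does every odd edge set in which all degrees are even.

A signed graph is \emph{balanced} if it has no odd cycle.
Equivalently, it has a \emph{colouring}, which is a map $\chi\colon V(G)\to\bZ_2$ with $\chi(u)+\chi(v)=\sigma(uv)$ for all edges $uv$.
On a connected graph a colouring is unique up to adding $1$ everywhere.

A \emph{wall} of height $h$ is a subdivision of the piece of the hexagonal grid with $h$ rows of $h$ bricks.

\begin{definition}[Escher wall]
An \emph{Escher wall} of height $h$ consists of a bipartite wall $W$ of height $h$ and disjoint paths $P_1,\dots,P_h$ that meet $W$ only in their ends.
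The path $P_i$ joins the $i$-th brick of the top row to the $(h+1-i)$-th brick of the bottom row, each of its ends lies in only one brick, and $W\cup P_i$ is not bipartite.
\end{definition}

A \emph{$K_\ell$-model} consists of $\ell$ disjoint trees and one connecting edge between each two of them.
It is \emph{odd} if its vertices can be $2$-coloured so that the trees are properly coloured and each connecting edge is monochromatic.

\begin{proposition}\label{prop:oddminor}
For every $h$ there is an $\ell$ such that each graph with an odd $K_\ell$-model contains an Escher wall of height $h$.
\end{proposition}
\begin{proof}
Fix an Escher wall $H$ of height $h$ and let $\ell=|V(H)|$.
Identify the trees of the model with the vertices of $H$.
Keep the connecting edges that correspond to edges of $H$, and in each tree keep a minimal subtree containing their ends.
As $H$ has maximum degree $3$, the result is a subdivision of $H$.
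The length of a cycle in it has the same parity as its number of monochromatic edges, which is the length of the corresponding cycle of $H$.
So the subdivision is again an Escher wall.
\end{proof}

For embeddings we follow~\cite{MT}.
A \emph{corner} of a cellularly embedded graph is the angle between two consecutive edge ends at a vertex.

\begin{definition}[Vertex-face incidence graph]
Let $G$ be a connected signed graph with at least one edge, cellularly embedded in a closed surface, and let $\cF$ be its set of faces.
The graph $\vf(G)$ has node set $V(G)\cup\cF$ and one edge for each corner, which joins the vertex and the face of that corner and is drawn inside the face.

A face is \emph{odd} if its boundary walk is odd, and $\fodd$ is the set of odd faces.
A set $X\subseteq V(G)$ is an \emph{$\fodd$-transversal} if every component of $\vf(G)[\cF\cup X]$ contains an even number of odd faces.
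\end{definition}

The number of odd faces is even, as the boundary walks together traverse each edge twice.
In the plane, the $\fodd$-transversals are exactly the transversals~\cite{FHRV,KSS,PS}.
On other surfaces they do part of the job.
Recall that a \emph{$T$-join} is an edge set whose nodes of odd degree are exactly those in $T$. It exists if and only if every component contains an even number of nodes of $T$.

\begin{proposition}\label{prop:resign}
If $X$ is an $\fodd$-transversal, then all faces can be made even by changing signs only on edges incident with $X$.
\end{proposition}
\begin{proof}
Consider the spanning subgraph of the dual graph whose edges are dual to the edges incident with $X$.
Its components partition $\cF$ in the same way as those of $\vf(G)[\cF\cup X]$, so it contains an $\fodd$-join.
Change the signs of the edges dual to this join.
\end{proof}

A \emph{$T$-cut} is a set $\delta(U)$ of the edges leaving a node set $U$ with $|U\cap T|$ odd.
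In the next theorem, laminarity comes from the usual uncrossing of $T$-cuts; see~\cite{SchBook}.

\begin{theorem}[Seymour~\cite{Sey}]\label{thm:seymour}
Let $J$ be a smallest $T$-join in a connected bipartite graph.
Then there is a laminar family of $|J|$ node sets $U$ whose cuts $\delta(U)$ are pairwise disjoint $T$-cuts.
\end{theorem}

Finally, we need two results on tangles.
A \emph{separation} of $G$ is a pair $(L,R)$ of edge-disjoint subgraphs with union $G$, and its \emph{order} is $|V(L\cap R)|$.
A \emph{tangle of order $\theta$} is a set $\cT$ of separations of order less than $\theta$ with the following properties.
It contains $(L,R)$ or $(R,L)$ for each such separation.
If we call $L$ a \emph{small side} when $(L,R)\in\cT$, then no three small sides have union $G$, and no small side contains all vertices.
The tangle \emph{controls} a $K_t$-model if no tree of the model has all its vertices in the small side of a separation of order less than $t$.

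\begin{theorem}[Geelen, Gerards, Reed, Seymour and Vetta~\cite{GGRSV}]\label{thm:ggrsv}
For every $\ell$ there is a $t>8\ell$ with the following property.
If $G$ has a $K_t$-model but no odd $K_\ell$-model, then there is a set $X$ of fewer than $8\ell$ vertices such that the block of $G-X$ that meets all trees of the model disjoint from $X$ is bipartite.
\end{theorem}

The second result is the local structure theorem~\cite[(3.1)]{RS16}, with the vortices decomposed as in~\cite{RS9}; see also~\cite{DKMW}.

\begin{theorem}[Robertson and Seymour]\label{thm:rs}
For every $t$ there are positive integers $\theta_0$ and $a$ with the following property.
Let $\cT$ be a tangle of order at least $\theta_0$ in $G$ that controls no $K_t$-model.
Then there are a set $A$ of at most $a$ vertices, a closed surface $\Sigma$ of Euler genus at most $a$, and edge-disjoint subgraphs $G_1,\dots,G_n$ with union $G-A$, each with a set $\Omega_i\subseteq V(G_i)$ and a closed disc $\Delta_i\subseteq\Sigma$, such that:
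\begin{enumerate}[label=(\roman*)]
\item The vertices in $\bigcup_i\Omega_i$ are distinct points of $\Sigma$, and $\Omega_i$ lies on the boundary of $\Delta_i$.
For $i\ne j$, both $V(G_i)\cap V(G_j)$ and $\Delta_i\cap\Delta_j$ are contained in $\Omega_i\cap\Omega_j$.
\item\label{rs:vortex} At most $a$ of the $G_i$ have $|\Omega_i|>3$; these are the \emph{vortices}.
Let $G_i$ be a vortex and let $u_1,\dots,u_m$ be the vertices of $\Omega_i$ in their order around $\Delta_i$.
Then $G_i$ is the union of edge-disjoint subgraphs $B_1,\dots,B_m$ such that $u_p\in V(B_p)$, the indices $p$ with $v\in V(B_p)$ form an interval for each vertex $v$, and $|V(B_p\cap B_{p+1})|\le a$.
\item\label{rs:central} No $(L,R)\in\cT$ with $A\subseteq V(L\cap R)$ has $R-A$ contained in a single $G_i$.
\end{enumerate}
\end{theorem}

We call the graphs $G_i$ with $|\Omega_i|\le3$ \emph{cells}.

\section{Proof of the Main Theorem}\label{sec:main}

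\subsection{High-level outline}

Our starting point is the planar argument of Puhlmann and Schlomberg~\cite{PS}, which builds on~\cite{FHRV,KSS}.
They pick an odd face whose neighbours can all be reached through few vertices, and merge it with these neighbours and possibly one more face.
A packing found after the merge can be enlarged by one, whether or not it uses the merged face.
The parities that remain at the end are repaired by a join in the vertex-face incidence graph.
We show that this step works on every surface, and we use it to make all faces even with $10\nu+8g$ vertices.

After that, the parity of a cycle depends only on its homology class.
If some non-contractible curve meets only $O(\nu)$ vertices, we cut the surface along it.
This merges the faces on the curve into at most two new faces, and one more join makes these even.
If there is no such curve, then a single two-sided odd cycle already forces $\nu+1$ disjoint odd cycles.
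This proves Theorem~\ref{thm:surface}.
The odd cycles that survive are one-sided, so at most $g$ of them are disjoint.
Thus we need Theorem~\ref{thm:reed} only for a bounded packing number, where it costs a constant.

For general graphs, an induction lets us assume that no small vertex set separates two odd cycles.
As in~\cite{Reed}, the odd cycles then define a tangle, and Theorems~\ref{thm:ggrsv} and~\ref{thm:rs} reduce the problem to a surface with vortices.
We show that each vortex can be made to run along a path of the embedded part.
An interval of the vortex then either forms an odd cycle with the adjacent piece of this path, or can be coloured consistently with it.
As a result, the vortices increase the transversal only by $O(\nu)$ and a constant factor.

\subsection{Detailed proof}

\begin{definition}[Solid graph]
A signed graph is \emph{$\theta$-solid} if deleting fewer than $\theta$ vertices never leaves two unbalanced components.
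\end{definition}

We describe vortices in a form that survives cutting the surface.
The boundary components of a compact surface are its \emph{cuffs}, and its Euler genus is that of the closed surface obtained by capping them with discs.

\begin{definition}[Near-embedding]\label{def:near}
Let $\Sigma$ be a compact connected surface with at least one cuff.
A \emph{near-embedding of depth $\rho$} of a signed graph $G$ in $\Sigma$ consists of:
\begin{itemize}
\item a subgraph $S$ of $G$, the \emph{surface part}, embedded in the interior of $\Sigma$;
\item finitely many points on the cuffs, called \emph{ports}, whose removal splits the cuffs into \emph{gaps};
\item a subgraph $B_p$, the \emph{bag}, for each port $p$, such that $G=S\cup\bigcup_pB_p$;
\item a set $Z_s$ of at most $\rho$ vertices for each gap $s$;
\item for some ports $p$, a \emph{spoke}, which is a curve from $p$ to a vertex $u_p\in V(S)\cap V(B_p)$. Apart from their ends, the spokes avoid each other, $S$ and the cuffs.
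\end{itemize}
The \emph{trace} of a vertex $x$ is the subset of $\Sigma$ formed by the ports $p$ with $x\in V(B_p)$, the gaps $s$ with $x\in Z_s$ and, if $x\in V(S)$, the point $x$ and the spokes that end there.
We require:
\begin{enumerate}[label=(N\arabic*)]
\item\label{n:trace} The trace of every vertex is connected.
\item\label{n:bag} Each bag $B_p$ becomes balanced when we delete the sets $Z_s$ of the gaps next to $p$ and, if $p$ has a spoke, the vertex $u_p$.
\end{enumerate}
\end{definition}

The following lemma is proved in Section~\ref{sec:vortex}.

\begin{restatable}{lemma}{vortexlemma}\label{lem:vortex}
Let $G$ be a signed graph with a near-embedding of depth $\rho$ and surface part $S$ in a surface with Euler genus $g$ and $\kappa$ cuffs.
If $G$ is $\theta$-solid for some $\theta>(g+\kappa)(2\rho+1)$, then
\[\tau(G)\le c_1\bigl(\tau(S)+\nu(G)+1\bigr),\]
where $c_1$ depends only on $g+\kappa$ and $\rho$.
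\end{restatable}

Together with Theorem~\ref{thm:surface}, it settles the solid case.

\begin{lemma}\label{lem:solid}
For every $h$ there are $\theta$ and $c_0$ such that $\tau(G)\le c_0(\nu(G)+1)$ for every $\theta$-solid graph $G$ without an Escher wall of height $h$.
\end{lemma}
\begin{proof}
Take $\ell$ from Proposition~\ref{prop:oddminor}, then $t$ from Theorem~\ref{thm:ggrsv}, and then $\theta_0$ and $a$ from Theorem~\ref{thm:rs}.
Set $\theta:=\theta_0+t+a+2a(2a+1)$.
We may assume that $\tau(G)\ge3\theta$.

Let $\cT$ be the set of separations $(L,R)$ of order less than $\theta$ for which $L-V(R)$ is bipartite.
By solidity, $\cT$ contains $(L,R)$ or $(R,L)$ for each separation of order less than $\theta$.
If at most three small sides together contained all vertices, then the union of their separators would be a transversal of size less than $3\theta$.
So $\cT$ is a tangle of order $\theta$.

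\medskip\noindent\textbf{Case 1:} $\cT$ controls a $K_t$-model.
As $G$ has no odd $K_\ell$-model, Theorem~\ref{thm:ggrsv} gives a set $X$ and a bipartite block $U$ of $G-X$.
Let $K$ be a component of $G-X-V(U)$.
It has at most one neighbour in $U$, so its neighbourhood $N(K)$ in $G$ has at most $8\ell<t$ vertices.
Some tree of the model avoids $X\cup N(K)$, as this set also has at most $8\ell$ vertices.
That tree meets $U$ and is therefore disjoint from $K$.
Since $\cT$ controls the model, $K$ lies in the small side of the separation at $N(K)$.
Hence $K$ is bipartite.

It follows that every odd cycle of $G-X$ consists of one vertex $v$ of $U$ and a path in a component $K$ attached to $v$.
Odd cycles with different vertices $v$ are disjoint, so at most $\nu(G)$ vertices $v$ occur.
Thus $\tau(G)\le8\ell+\nu(G)$.

\medskip\noindent\textbf{Case 2:} $\cT$ controls no $K_t$-model.
Apply Theorem~\ref{thm:rs}.
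Each cell $G_i$ is one side of a separation of $G-A$ whose separator lies in $\Omega_i$.
Each bag $B_p$ of a vortex is one side of a separation whose separator consists of $u_p$ and at most $2a$ vertices shared with the adjacent bags.
After adding $A$ to both sides, these separations have order less than $\theta$, so by~\ref{rs:central} the cell or bag lies in the small side.
Hence $G_i-\Omega_i$ is bipartite for each cell, and each bag becomes bipartite when its separator is deleted.

\emph{Replacing the cells.}
Define a signed graph $S$ on $\bigcup_i\Omega_i$ as follows.
For each cell $G_i$, distinct $u,v\in\Omega_i$ and $s\in\bZ_2$, add an edge $uv$ of sign $s$ if $G_i$ has a $u$-$v$-path of parity $s$ with no inner vertex in $\Omega_i$.
Add an odd loop at $u$ if $G_i$ has an odd cycle that meets $\Omega_i$ only in $u$.
All these edges can be drawn in $\Delta_i$, so $S$ is embedded in $\Sigma$.
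Let $G'$ be the union of $S$ and the vortices.

Every path or odd cycle of $G-A$ that starts and ends in $V(G')$ turns into a walk of the same parity in $G'$, on a subset of its vertices.
Every odd cycle of $G-A$ meets $V(G')$, because the graphs $G_i-\Omega_i$ are bipartite for all cells.
Conversely, each closed walk of $G'$ turns into a closed walk of $G-A$ with the same parity, whose additional vertices lie in the sets $V(G_i)\setminus\Omega_i$ of the cells it uses.
Consequently $\tau(G)\le a+\tau(G')$.
Moreover, two unbalanced components of $G'-Z$ lie in distinct non-bipartite components of $G-A-Z$, so $G'$ is $(\theta-a)$-solid.

We also have $\nu(G')\le4\nu(G)$.
Indeed, two disjoint cycles of $G'$ that are not loops cannot use edges of the same cell, as $|\Omega_i|\le3$.
So a packing of $G'$ has at most $\nu(G)$ such cycles.
It has at most three loops from each cell, and keeping one per cell shows that it has at most $3\nu(G)$ loops.

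\emph{The surface part.}
By Theorem~\ref{thm:surface} there is a set $X\subseteq V(S)$ with $|X|\le4(30a+10)\nu(G)$ such that all odd cycles of $S-X$ are one-sided.
Hence $\nu(S-X)\le a$.
Let $H\subseteq G$ be the union of the cells with $X$ deleted.
Then $\nu(H)\le\nu(S-X)\le a$, so $H$ has a transversal of size at most $f(a,h)$ by Theorem~\ref{thm:reed}.
Replace each vertex of this transversal that is not in $S$ by the set $\Omega_i$ of its cell.
The result meets all odd cycles of $S-X$, and so
\begin{equation}\label{eq:S}
\tau(S)\le4(30a+10)\,\nu(G)+3f(a,h).
\end{equation}

\emph{The vortices.}
For each vortex $G_i$, remove a small open disc from the interior of $\Delta_i$.
Place ports $1,\dots,m$ on the new cuff, give port $p$ the bag $B_p$, and join it to $u_p$ by a spoke inside $\Delta_i$.
The gap between $p$ and $p+1$ receives $V(B_p\cap B_{p+1})$, and the gap between $m$ and $1$ receives the empty set.
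If there is no vortex, create one cuff without ports.

This is a near-embedding of $G'$ of depth $a$ with $g+\kappa\le2a$.
Condition~\ref{n:trace} follows from~\ref{rs:vortex}, and~\ref{n:bag} was shown above.
Since $\theta-a>2a(2a+1)$, Lemma~\ref{lem:vortex} gives
\[\tau(G)\le a+c_1\bigl(\tau(S)+4\nu(G)+1\bigr),\]
and~\eqref{eq:S} completes the proof.
\end{proof}

\mainthm*
\begin{proof}
Take $\theta$ and $c_0$ from Lemma~\ref{lem:solid} and set $c:=2c_0+\theta$.
We show by induction on $|V(G)|$ that $\tau(G)\le c\,\nu(G)-\theta$ if $G$ is not bipartite.
If $G$ is $\theta$-solid, then $\tau(G)\le2c_0\nu(G)\le c\,\nu(G)-\theta$.
Otherwise, deleting fewer than $\theta$ vertices leaves non-bipartite components $K_1,\dots,K_r$ with $r\ge2$, and
\[\tau(G)\le\theta+\sum_{i=1}^r\bigl(c\,\nu(K_i)-\theta\bigr)\le c\,\nu(G)-\theta.\qedhere\]
\end{proof}

\section{Structural properties of embedded graphs}\label{sec:surface}

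This section proves Theorem~\ref{thm:surface}.
In all its lemmata, $G$ is a connected signed graph with at least one edge, cellularly embedded in a closed surface $\Sigma$ of Euler genus $g$.
We first make all faces even.

\begin{definition}[Patches and clouds]
For $X\subseteq V(G)$, an \emph{$X$-patch} is the set of faces in a component of $\vf(G)[\fodd\cup X]$, provided that this set is not empty.
The vertices of a patch are the vertices on its faces, and two patches are \emph{adjacent} if they have a common vertex.
The $V(G)$-patches are called \emph{clouds}, as in~\cite{KSS,PS}.
\end{definition}

Each patch is contained in a cloud, and it is a whole cloud exactly when no other patch is adjacent to it.
The next lemma takes the place of the reduced conflict graph of~\cite{PS}.
The count is the one used for witnesses of map graphs~\cite{CGP}.

\begin{lemma}\label{lem:few}
If more than $8g$ of the $X$-patches are not clouds, then one of them, $P$, has a set of at most $8$ vertices that meets every patch adjacent to $P$.
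\end{lemma}
\begin{proof}
Let $n>8g$ be the number of patches that are not clouds.
Choose a minimal vertex set $Z$ that contains a common vertex of every two adjacent patches.
A vertex of $X$ lies in at most one patch, so $Z\cap X=\emptyset$.
Contracting the components of $\vf(G)[\fodd\cup X]$ shows that the simple bipartite incidence graph $I$ between these $n$ patches and $Z$ embeds in $\Sigma$.

By minimality, each $z\in Z$ has a pair of patches whose only common vertex in $Z$ is $z$.
These pairs are distinct, and they form a graph that is a minor of $I$.
Euler's formula gives $|Z|\le3(n+g)$, and then
\[|E(I)|\le2(n+|Z|+g)\le8n+8g<9n.\]
So one of the $n$ patches has at most $8$ vertices in $Z$.
\end{proof}

The proof of the following lemma is the merging step of~\cite{PS}.

\begin{lemma}\label{lem:clouds}
Let $q$ be the number of clouds.
There is a set $X$ of at most $9\nu(G)-q+8g$ vertices such that every $X$-patch is a cloud.
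\end{lemma}
\begin{proof}
Let $\alpha(X)$ be the largest number of pairwise non-adjacent $X$-patches.
It does not increase when $X$ grows, and it is always at least $q$.
Every odd face has an odd cycle on its boundary, so $\alpha(\emptyset)\le\nu(G)$.

Start with $X=\emptyset$.
While more than $8g$ patches are not clouds, take $P$ from Lemma~\ref{lem:few} and add its at most $8$ vertices to $X$.
This merges $P$ and the patches adjacent to it into one patch $P'$.
\begin{description}
\item[Case 1:] $P'$ is a cloud. This happens at most $q$ times.
\item[Case 2:] $P'$ shares a vertex $v$ with another patch $P^*$.
Then $P^*$ is not adjacent to $P$.
Add $v$ to $X$ as well, and let $P''\supseteq P'\cup P^*$ be the resulting patch.
Consider a family of pairwise non-adjacent new patches.
If it contains $P''$, replace $P''$ by $P$ and $P^*$. If not, add $P$ to it.
Either way we obtain a larger family of pairwise non-adjacent old patches.
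So $\alpha$ has decreased, and this case happens at most $\nu(G)-q$ times.
\end{description}
Altogether we add at most $8q+9(\nu(G)-q)$ vertices.
At the end, at most $8g$ patches are not clouds, and at most $8g$ further vertices merge them into their clouds.
\end{proof}

Next we repair the parities, using $T$-cuts in the way introduced in~\cite{FHRV,KSS}.

\begin{lemma}\label{lem:join}
Let $X\subseteq V(G)$, and suppose that $t$ components of $\vf(G)[\cF\cup X]$ contain an odd number of odd faces.
Then $X$ can be extended to an $\fodd$-transversal by adding at most $\nu(G-X)+t$ vertices.
\end{lemma}
\begin{proof}
In $\vf(G)$, contract each component of $\vf(G)[\cF\cup X]$ to a \emph{face node}.
This gives a connected bipartite graph between the face nodes and $V(G)\setminus X$.
Let $T$ consist of the $t$ face nodes with an odd number of odd faces, and let $J$ be a smallest $T$-join.
Every vertex of $G$ has even degree in $J$, so at most $|J|/2$ vertices are incident with $J$.
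Adding them to $X$ gives an $\fodd$-transversal.
It remains to show that $\nu(G-X)\ge|J|/2-t$.

Let $\cL$ be the laminar family from Theorem~\ref{thm:seymour}.
For $U\in\cL$, let $\partial U$ be the set of edges of $G$ that have exactly one side in a face belonging to a node of $U$.
This edge set has even degrees, avoids $X$, and is odd because $|U\cap T|$ is odd.
So it contains an odd cycle of $G-X$.
Each vertex of $\partial U$ is adjacent to a face node in $U$ and to a face node outside $U$.

View $\cL$ as a rooted forest in which the roots count as siblings.
Let $U,U'\in\cL$ be distinct and neither siblings nor parent and child.
Up to symmetry, there is a set $U''\in\cL$ with $U\subsetneq U''$ such that either $U''\subsetneq U'$ or $U''\cap U'=\emptyset$.
Suppose that a vertex $v$ lies on both $\partial U$ and $\partial U'$.
\begin{itemize}
\item If $v\notin U''$, then an edge from $v$ to a face node in $U$ lies in $\delta(U)\cap\delta(U'')$.
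\item If $v\in U''\subsetneq U'$, then an edge from $v$ to a face node outside $U'$ lies in $\delta(U')\cap\delta(U'')$.
\item If $v\in U''$ and $U''\cap U'=\emptyset$, then an edge from $v$ to a face node in $U'$ lies in $\delta(U')\cap\delta(U'')$.
\end{itemize}
As the cuts are disjoint, none of this is possible. So $\partial U$ and $\partial U'$ are vertex-disjoint.

The forest has at most $t$ leaves, so at most $2t$ of its members have a sibling.
Discard these, and of the others keep either those of even depth or those of odd depth, whichever are more.
This leaves at least $|J|/2-t$ sets $U$ with pairwise vertex-disjoint boundaries $\partial U$.
\end{proof}

We now turn to embeddings in which all faces are even.
Given $X\subseteq V(G)$, an edge of $\vf(G)$ gets length $0$ if it is incident with $X$, and length $\frac12$ otherwise.
So the length $\len(D)$ of a closed walk $D$ counts its visits to $V(G)\setminus X$.
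The next proof combines the three-path argument for shortest cycles (see~\cite{MT,BMR}) with the use of potentials to find disjoint curves (compare~\cite{Sch91}).

\begin{lemma}\label{lem:wide}
Suppose that all faces are even, that $\nu(G-X)<K$ for an integer $K$, and that every non-contractible cycle of $\vf(G)$ has length greater than $4K$.
Then $G-X$ has no two-sided odd cycle.
\end{lemma}
\begin{proof}
Suppose that it has one.
Lift $G$, its signs, $X$ and the lengths to the orientation double cover $\tilde\Sigma$, which consists of two copies of $\Sigma$ if $\Sigma$ is orientable.
Call the lifted graph $\tilde G$, and orient $\tilde\Sigma$.
All faces of $\tilde G$ are even, so the parity of closed walks extends to a homomorphism $H_1(\tilde\Sigma;\bZ_2)\to\bZ_2$.
It is non-zero, because a two-sided cycle lifts to a cycle.
Let $\gamma$ be a shortest odd closed walk in $\vf(\tilde G)$; we may take it to be a cycle.

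A non-contractible closed walk contains a non-contractible cycle, and covering maps preserve non-contractibility.
Hence every non-contractible closed walk in $\vf(\tilde G)$ has length greater than $4K$.
Writing $D\cdot\gamma$ for the algebraic intersection number, we claim that every closed walk $D$ in $\vf(\tilde G)$ satisfies
\begin{equation}\label{eq:collar}
\len(D)\ge2K\,|D\cdot\gamma|.
\end{equation}
We may assume that $D$ meets $\gamma$.
Split $D$ at the nodes of $\gamma$ into edges of $\gamma$ and \emph{excursions}.
Pushing $\gamma$ slightly to its left shows that an excursion contributes $\pm1$ to $D\cdot\gamma$ if it leaves $\gamma$ on one side and returns on the other.
All other pieces contribute $0$.

Let $Q$ be an excursion that contributes $\pm1$.
One of the two arcs of $\gamma$ between its ends has length at most $\len(Q)$.
Otherwise $Q$ would form a closed walk shorter than $\gamma$ with each arc, and one of these two walks is odd.
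Closing $Q$ with the shorter arc gives a closed walk with intersection number $\pm1$.
This walk is non-contractible, so $2\len(Q)>4K$.
This proves~\eqref{eq:collar}.

\emph{Returning to $\Sigma$.}
Let $\Gamma$ be a closed walk in $\tilde G$ that is homotopic to $\gamma$, and hence odd.
For a directed edge $e^*$ of the dual graph of $G$, let $\omega(e^*)$ be the sum of the algebraic intersection numbers of its two lifts with $\Gamma$.
The function $\omega$ changes sign when $e^*$ is reversed, and it sums to zero around each vertex of $G$.
Moreover,
\begin{equation}\label{eq:parity}
\sum_{e\in E(G)}\sigma(e)\,\omega(e^*)\equiv\sigma(\Gamma)\equiv1\pmod2.
\end{equation}

A \emph{step} is a walk $F,v,F'$ in $\vf(G)$ from a face through a vertex to a face. Its length is $0$ or $1$.
Define $\omega$ of a step by summing $\omega$ around $v$ from the first corner of the step to the second; the direction of rotation does not matter.
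Let $D$ be a closed sequence of steps.
Its preimage in $\tilde\Sigma$ consists of one or two closed walks, with total length $2\len(D)$ and total intersection number $\omega(D)$ with $\gamma$.
By~\eqref{eq:collar}, $\len(D)\ge K\omega(D)$.

So the integer weights $\len-K\omega$ on the steps admit no closed walk of negative weight.
Let $\pi(F)\in\bZ$ be the distance from a fixed face to $F$ under these weights.
Applying the triangle inequality to a step $s$ from $F$ to $F'$ and to its reverse gives
\begin{equation}\label{eq:lip}
\bigl|\pi(F')-\pi(F)+K\omega(s)\bigr|\le\len(s).
\end{equation}

\emph{Level sets.}
For $j\in\{0,\dots,K-1\}$ and a dual edge $e^*$ from $F$ to $F'$, put
\[\omega_j(e^*):=\omega(e^*)+\Bigl\lfloor\frac{\pi(F')-j}{K}\Bigr\rfloor-\Bigl\lfloor\frac{\pi(F)-j}{K}\Bigr\rfloor,\]
and let $E_j$ be the set of edges $e$ of $G$ for which $\omega_j(e^*)$ is odd.
Since $\omega_j$ sums to zero around each vertex, all degrees in $E_j$ are even.
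Since all faces are even, the rounded terms do not change the sum in~\eqref{eq:parity} modulo $2$.
So $E_j$ is odd and contains an odd cycle.

Fix a vertex $v$ and a corner at $v$.
To each corner at $v$ assign the height $\pi(F)+K\omega(s)$, where $F$ is its face and $s$ is the step to it from the fixed corner.
If an edge $e$ lies between corners of heights $\eta$ and $\eta'$, then
\[\omega_j(e^*)=\pm\bigl(\lfloor(\eta'-j)/K\rfloor-\lfloor(\eta-j)/K\rfloor\bigr).\]
By~\eqref{eq:lip}, all heights at $v$ are equal if $v\in X$, and then no $E_j$ has an edge at $v$.
If $v\notin X$, they lie in $\{m-1,m\}$ for some integer $m$, and $E_j$ can have an edge at $v$ only if $j\equiv m\pmod K$.
Thus $E_0,\dots,E_{K-1}$ contain $K$ disjoint odd cycles of $G-X$, a contradiction.
\end{proof}

Short non-contractible cycles are removed by induction on the genus, as in~\cite{KN,CFHJW}.
Lemmata~\ref{lem:join} and~\ref{lem:wide} keep the cost of each round independent of the genus.

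\begin{lemma}\label{lem:even}
Suppose that all faces are even and $\nu(G-X)\le k$.
Then at most $\max\{0,2g-1\}(5k+6)$ vertices meet all two-sided odd cycles of $G-X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wide} with $K=k+1$, we may assume that $\vf(G)$ has a non-contractible cycle $N$ of length at most $4k+4$.
In particular $g\ge1$.
Add the vertices of $G$ on $N$ to $X$.
Cut $\Sigma$ along $N$, splitting each of these vertices into two copies that both belong to $X$, and cap the one or two resulting cuffs with discs.
Each cap, together with the adjacent halves of the faces on $N$, forms one new face, which is a disc.
All other faces are unchanged.
So each resulting surface carries a cellularly embedded, and hence connected, graph.
The cycles that avoid $X$ keep their parity and their number of sides.

If $N$ is non-separating, we get one surface of Euler genus at most $g-1$ with at most two odd faces.
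By Lemma~\ref{lem:join} and Proposition~\ref{prop:resign}, we can add at most $k+2$ vertices to $X$ and then make all faces even without changing $G-X$.
We have added at most $5k+6$ vertices in total, and the induction hypothesis finishes this case.

If $N$ is separating, we get two surfaces with Euler genera $g_1,g_2\ge1$ and $g_1+g_2=g$.
Each has only one new face, which must therefore be even.
By induction, the total cost is at most $\bigl(1+(2g_1-1)+(2g_2-1)\bigr)(5k+6)$, as required.
\end{proof}

\surfacethm*
\begin{proof}
Each unbalanced component of $G$ inherits a cellular embedding in a surface of Euler genus at most $g$, with the same two-sided cycles.
As $\nu$ is additive over components, we may assume that $G$ is connected and cellularly embedded and that $\nu:=\nu(G)\ge1$.

Take $X$ from Lemma~\ref{lem:clouds}.
At most $q$ components of $\vf(G)[\cF\cup X]$ contain odd faces.
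So Lemma~\ref{lem:join} extends $X$ to an $\fodd$-transversal of size at most $10\nu+8g$.
Make all faces even by Proposition~\ref{prop:resign}, and apply Lemma~\ref{lem:even} with $k=\nu$.
The number of vertices used is at most
\[10\nu+8g+2g(5\nu+6)\le(30g+10)\nu.\qedhere\]
\end{proof}

\section{Structural properties of vortices}\label{sec:vortex}

It remains to prove Lemma~\ref{lem:vortex}.
We first simplify the near-embedding by cutting along short curves, in the spirit of~\cite{RS17,DKMW}.

\begin{definition}[Chord]
A \emph{chord} of a near-embedding is a simple curve that has both ends in gaps, otherwise lies in the interior of $\Sigma$, and meets the union of $S$ and the spokes in at most one point, which must be a vertex of $S$.
A chord through a vertex is \emph{idle} if it cuts off a disc that contains no edge of $S$.
A chord through no vertex is \emph{idle} if it cuts off a disc that contains neither an edge of $S$ nor a spoke.
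\end{definition}

\begin{lemma}\label{lem:chords}
Under the assumptions of Lemma~\ref{lem:vortex}, $G$ has a subgraph $G'$ with
\[\tau(G)\le\tau(G')+(g+\kappa)(2\rho+1)\]
that has a near-embedding of depth $\rho$ in which all chords are idle.
This near-embedding has at most $g+\kappa$ cuffs, and its surface part is a subgraph of $S$.
\end{lemma}
\begin{proof}
We use induction, lexicographically on $g+\kappa$, on $|E(S)|$ and on the number of spokes.
Cutting along a chord raises the Euler characteristic $2-g-\kappa$ by one.
So a non-separating chord lowers $g+\kappa$ by one.
For a separating chord, the values of $g+\kappa$ on the two sides sum to $g+\kappa+1$, and a side has value $1$ exactly when it is a disc.

Take a chord that is not idle, with ends in the gaps $s$ and $s'$.
Let $D$ consist of $Z_s\cup Z_{s'}$ and the vertex $v$ on the chord, if there is one.
Then $|D|\le2\rho+1$, and the traces of all vertices outside $D$ avoid the chord and the two gaps.
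Every union of components of $G-D$ is $(\theta-2\rho-1)$-solid.

If the chord is non-separating, delete $D$ and the spokes ending in $D$, cut $\Sigma$ along the chord, and give the new gaps the empty set.
This is a near-embedding of $G-D$ with a smaller value of $g+\kappa$, and we apply induction.

Now let the chord separate $\Sigma$ into $\Sigma_1$ and $\Sigma_2$.
Let $G_i$ be the union of the part of $S$ in $\Sigma_i$ and the bags at the ports in $\Sigma_i$.
By~\ref{n:trace}, $G-D$ is the disjoint union of $G_1-D$ and $G_2-D$.
By solidity one of them is balanced, say $G_1-D$.

If $\Sigma_1$ is not a disc, then $\Sigma_2$ has a smaller value of $g+\kappa$.
It carries a near-embedding of $G_2-D$ as above, and $\tau(G)\le\tau(G_2-D)+|D|$.
Again we apply induction.

If $\Sigma_1$ is a disc, we keep $G$ and turn the contents of $\Sigma_1$ into a bag.
Replace $\Sigma$ by $\Sigma_2$, and put one new port on the chord, whose bag consists of $G_1$ and the vertices of $D$.
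The gaps next to this port keep the sets $Z_s$ and $Z_{s'}$.
If $v$ exists, move it slightly into the interior of $\Sigma_2$ and join it to the new port by a spoke.
In each trace, the part in $\Sigma_1$ is replaced by the new port, together with the new spoke in the case of $v$.
So~\ref{n:trace} still holds, and~\ref{n:bag} holds because $G_1-D$ is balanced.
As the chord is not idle, either the surface part has lost an edge, or $v$ does not exist and the number of spokes has dropped.
So induction applies here too.
\end{proof}

\begin{lemma}\label{lem:path}
Suppose that all chords are idle, and consider a cuff with at least one spoke.
Its spokes can be numbered $e_1,\dots,e_r$ in cyclic order so that their ends lie on a path of $S$ in this order, where consecutive ends may coincide.
\end{lemma}
\begin{proof}
Orient the cuff and number its spokes cyclically, with indices modulo $r$.
Take a thin neighbourhood of the union of $S$ and all spokes.
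Start on the cuff just after $e_i$, and follow the boundary of this neighbourhood until it returns to a cuff.
This gives a chord through no vertex, which runs along $e_i$, then along a walk $W_i$ in $S$, and then along a spoke.

The chord is idle, so it cuts off a disc without spokes.
This disc is not on the side of $e_i$.
It therefore borders the part of the cuff that follows $e_i$, and the spoke at the other end of the chord is $e_{i+1}$.
Hence $W_i$ leads from the end of $e_i$ to the end of $e_{i+1}$.
Together with these two spokes and a piece of the cuff, it bounds an open disc that meets no edge of $S$.
These $r$ discs and the spokes between them form a collar between the cuff and the closed walk $W_1\cdots W_r$.

If no $W_i$ has an edge, then all spokes end in the same vertex and we are done.
Otherwise, choose the numbering so that $W_r$ has an edge.
We claim that $P:=W_1\cdots W_{r-1}$ is a path.
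Suppose that it visits a vertex $v$ twice, with at least one edge in between.
Join the two visits to gaps of the cuff by disjoint curves in the discs of the collar.
This gives a chord through $v$ that splits the collar into two parts, on opposite sides of the chord.
One part borders the edges of $P$ between the two visits, and the other borders the edges of $W_r$.
So if the chord separates $\Sigma$, both sides contain an edge of $S$.
Hence the chord is not idle, a contradiction.
\end{proof}

\vortexlemma*
\begin{proof}
By Lemma~\ref{lem:chords} it suffices to treat near-embeddings in which all chords are idle.
Write $\nu:=\nu(G)$, and let $Y$ be a smallest transversal of $S$.

Fix a cuff with ports.
Let $P$ be the path from Lemma~\ref{lem:path}, and number the ports $1,\dots,m$ starting at the port of $e_1$.
For a port $p$ without a spoke, set $u_p:=u_{p-1}$.
If the cuff has no spoke at all, add an isolated vertex to $S$ and let it be $P$ and every $u_p$.
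Thus $u_1,\dots,u_m$ lie on $P$ in this order, with repetitions allowed.

For an interval $I=[i,j]$ of ports, let $P_I$ be the subpath of $P$ from $u_i$ to $u_j$, and put
\[B_I:=B_i\cup\dots\cup B_j,\qquad H_I:=B_I\cup P_I.\]
The \emph{frontier} $D_I$ consists of $u_i$, $u_j$ and the sets $Z_s$ of the gap before $i$ and the gap after $j$.
It has at most $2\rho+2$ vertices.
A trace can leave the part of the cuff spanned by $I$ only through one of these two gaps or along a spoke.
So~\ref{n:trace} yields:
\begin{itemize}
\item[$(*)$] If a vertex of $B_I-D_I$ lies in $S$ or in a bag at a port outside $I$, then it is an inner vertex of $P_I$.
\end{itemize}
For disjoint intervals $I$ and $I'$, a common vertex of $H_I-D_I$ and $H_{I'}-D_{I'}$ would thus be an inner vertex of both $P_I$ and $P_{I'}$.
This is impossible, so the two graphs are disjoint.

\emph{Splitting the cuff.}
Call $I$ \emph{good} if $H_I-D_I$ is balanced.
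By~\ref{n:bag}, single ports are good.
Starting with $i=1$, take the smallest $j$ such that $[i,j]$ is not good, split off the good intervals $[i,j-1]$ and $[j,j]$, and continue with $i=j+1$.
The intervals $[i,j]$ found in this way yield disjoint odd cycles, so there are at most $\nu$ of them.
We obtain a partition of the ports into at most $2\nu+1$ good intervals.
Let $D$ be the union of their frontiers.

Now refine the partition.
For each $y\in(D\cup Y)\cap V(P)$, cut after the last port $p$ such that $u_p$ equals $y$ or precedes $y$ on $P$.
For every interval $I$ of the refined partition, no inner vertex of $P_I$ lies in $D\cup Y$.
The number of refined intervals is at most
\[2\nu+1+|D|+|Y|\le(2\rho+3)(2\nu+1)+|Y|.\]

Do this for every cuff, and let $X$ consist of $Y$ and the frontiers of all refined intervals.
Then $X$ contains the set $D$ of each cuff, and
\[|X|\le\tau(S)+\kappa(2\rho+2)\bigl((2\rho+3)(2\nu+1)+\tau(S)\bigr).\]
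It remains to show that $G-X$ is balanced.

\emph{Colouring.}
Fix a colouring $\chi$ of $S-Y$.
Let $I$ be a refined interval, and let $I^\circ\supseteq I$ be the good interval it came from.
The graph $H_I-D_{I^\circ}$ is a subgraph of $H_{I^\circ}-D_{I^\circ}$ and so is balanced.
The inner vertices of $P_I$, if there are any, span a path that lies both in this graph and in $S-Y$.
Hence $H_I-D_{I^\circ}$ has a colouring $\chi_I$ that agrees with $\chi$ on this path.

By~$(*)$, a vertex of $B_I-X$ that also lies in $S$ or in a bag outside $I$ is on this path, and so $\chi_I$ gives it the same colour as $\chi$.
Therefore $\chi$ and the restrictions of the $\chi_I$ to $B_I-X$ agree wherever they overlap.
Every edge of $G$ lies in $S$ or in a bag, so together they form a colouring of $G-X$.
\end{proof}

\end{document}
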